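\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the exponential moment criteria for first passage times and related quantities of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aurzada, Iksanov and Meiners determined which exponential moments of the first passage time, the sojourn time
and the last exit time of a L\'evy process are finite. We give an elementary proof of their criteria, including the critical exponent.
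For the first two quantities, sufficiency comes from one explicit supermartingale and necessity from Jensen's inequality.
No fluctuation identity is used. The corresponding criteria for random walks are obtained along the way.

\smallskip
\noindent
\emph{Keywords:} First passage time $\cdot$ ladder time process $\cdot$ last exit time $\cdot$ L\'evy process $\cdot$ Lyapunov function $\cdot$ sojourn time

\noindent
2020 Mathematics Subject Classification: Primary: 60G51; Secondary: 60G40, 60G50
\end{abstract}

\section{Introduction and main results}

Consider a real-valued L\'evy process $X=(X_t)_{t\geq 0}$ with c\`adl\`ag paths and $X_0=0$.
To a level $r\geq 0$ we attach the \emph{first passage time}, the \emph{sojourn time} and the \emph{last exit time}
\begin{gather*}
T_r := \inf\{t\geq 0: X_t>r\}, \qquad
N_r := \int_0^\infty \1_{\{X_t\leq r\}}\,\dd t, \\
\varrho_r := \sup\{t\geq 0: X_t\leq r\},
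\end{gather*}
where $\inf\varnothing=\infty$. Their counterparts for the skeleton $(X_n)_{n\in\N_0}$ are
\begin{gather*}
T^1_r := \inf\{n\in\N_0: X_n>r\}, \qquad
N^1_r := \sum_{n\geq 0}\1_{\{X_n\leq r\}}, \\
\varrho^1_r := \sup\{n\in\N_0: X_n\leq r\}.
\end{gather*}
Directly from the definitions,
\begin{equation}\label{eq:order}
T_r\leq N_r, \qquad T^1_r\leq N^1_r, \qquad \varrho^1_r\leq\varrho_r.
\end{equation}

For random walks, exponential moments of passage times were studied by Heyde \cite{Heyde} and Doney \cite{Doney},
and sharp criteria for all three quantities are due to Iksanov and Meiners \cite{IM1,IM2}.
Aurzada, Iksanov and Meiners \cite{AIM} extended these criteria to L\'evy processes.
The purpose of this note is to give a simpler proof of their main result, Theorem \ref{Thm:main} below,
and of its companion for the last exit time, Theorem \ref{Thm:rho}.
These are Theorems 1.2 and 1.3 of \cite{AIM}. The exact asymptotics as $r\to\infty$,
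which are derived in \cite{AIM} from the criteria, are not reproved here.
The proofs occupy Section \ref{sec:proofs}, and Section \ref{sec:Exa} records some by-products.

We assume throughout that $\Prob\{X_1<0\}>0$ and put
\begin{equation*}
\varphi(\theta):=\E[e^{-\theta X_1}]\in(0,\infty], \quad \theta\geq 0,
\qquad\text{and}\qquad R:=-\log\inf_{\theta\geq 0}\varphi(\theta).
\end{equation*}
Further, $S_t:=\sup_{0\leq s\leq t}X_s$, $L$ is the local time of $S-X$ at zero,
and $L^{-1}_u:=\inf\{t\geq 0: L_t>u\}$, $u\geq 0$, is the ascending ladder time process.

\begin{Thm}\label{Thm:main}
Suppose that $\Prob\{X_1<0\}>0$. For each $a>0$, the conditions below are equivalent:
\begin{align}
&\E[e^{aT_r}]<\infty \quad\text{for some/every } r>0; \label{eq:T}\\
&\E[e^{aN_r}]<\infty \quad\text{for some/every } r\geq 0; \label{eq:N}\\
&\E[e^{aL_1^{-1}}]<\infty; \label{eq:L}\\
&V_a(r):=\int_1^\infty \frac{e^{at}}{t}\,\Prob\{X_t\leq r\}\,\dd t<\infty \quad\text{for some/every } r\in\R; \label{eq:V}\\
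&\E[e^{aT^1_r}]<\infty \quad\text{for some/every } r\geq 0; \label{eq:T1}\\
&\E[e^{aN^1_r}]<\infty \quad\text{for some/every } r\geq 0; \label{eq:N1}\\
&V^1_a(r):=\sum_{n\geq 1}\frac{e^{an}}{n}\,\Prob\{X_n\leq r\}<\infty \quad\text{for some/every } r\in\R; \label{eq:V1}\\
&a\leq R. \label{eq:R}
\end{align}
\end{Thm}

The function $\varphi$ is lower semicontinuous by Fatou's lemma and tends to $\infty$ at $\infty$, so it attains its infimum.
It is continuous and strictly convex on $[0,\theta]$ whenever $\varphi(\theta)<\infty$.
For $0<a\leq R$, there is therefore a smallest $\gamma>0$ with $\varphi(\gamma)=e^{-a}$, and this is the only root if $a=R$.

\begin{Thm}\label{Thm:rho}
Suppose that $\Prob\{X_1<0\}>0$. For each $a>0$, the conditions below are equivalent:
\begin{align}
&\E[e^{a\varrho_r}]<\infty \quad\text{for some/every } r\geq 0; \label{eq:rho}\\
&U_a(r):=\int_0^\infty e^{at}\,\Prob\{X_t\leq r\}\,\dd t<\infty \quad\text{for some/every } r\in\R; \label{eq:U}\\
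&\E[e^{a\varrho^1_r}]<\infty \quad\text{for some/every } r\geq 0; \label{eq:rho1}\\
&U^1_a(r):=\sum_{n\geq 0}e^{an}\,\Prob\{X_n\leq r\}<\infty \quad\text{for some/every } r\in\R; \label{eq:U1}\\
&a<R, \quad\text{or}\quad a=R \text{ and } \E[X_1e^{-\gamma X_1}]>0. \label{eq:R+}
\end{align}
\end{Thm}

The proof of Theorem \ref{Thm:main} in \cite{AIM} starts from the random walk theorem of \cite{IM2},
which rests on identities of Spitzer, Doney and Kesten--Maller and on Alsmeyer's results on harmonic renewal measures.
The passage to continuous time then uses association inequalities, Sparre Andersen's identity,
the formula for the Laplace exponent of $L^{-1}$ and Landau's theorem on Laplace transforms.
A variant via perturbed random walks, sketched in \cite[Remark 2.1]{AIM}, also starts from the random walk theorem.

None of these results is needed here. We use two direct arguments instead.
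\begin{itemize}
\item \emph{Sufficiency.} If $\varphi(\beta)=e^{-a/2}$ and $0<\beta<\gamma$, the function
\[
h(x)=\min\{1+e^{-\gamma x},\; 2+e^{-\gamma x}-e^{-\beta x}\}
\]
yields a supermartingale that bounds $\E[e^{aN_r}]$ and $\E[e^{aN^1_r}]$. The case $a=R$ needs no separate treatment.
\item \emph{Necessity.} The function $r\mapsto\E[e^{aT_r}]$ is submultiplicative.
If it is finite, Jensen's inequality shows that its exponential growth rate $\kappa$ satisfies $\varphi(\kappa)\leq e^{-a}$.
\end{itemize}
The other conditions are linked to these two facts by elementary comparisons.

To our knowledge, these two arguments have not been applied to the problem before, but the methods behind them are classical.
The first is a Foster--Lyapunov argument \cite[Chapter 15]{MT},
and differences of exponentials are familiar comparison functions in the theory of travelling waves, see \cite{Diekmann}.
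The second is in the spirit of the Choquet--Deny principle \cite{CD} that positive solutions of convolution equations are governed by exponentials.
We also borrow the cyclic shift argument of Spitzer \cite{Spitzer} and an Ottaviani-type inequality, cf.\ \cite{Willekens}.
Comparing the integrals with the series is an idea taken from \cite{AIM},
and the reduction of \eqref{eq:U1} to transience under an exponential change of measure follows \cite{IM1,IM2}.

\section{Proofs of the main results}\label{sec:proofs}

We begin with sufficiency. The function $e^{-\gamma x}$ satisfies inequality \eqref{eq:drift} below, but it is not bounded away from zero.
Adding a constant cures this and spoils the inequality. Subtracting a slower exponential restores it far to the left,
which is enough because the level can be shifted.

\begin{Prop}\label{Prop:suff}
Let $0<a\leq R$. Choose $\beta\in(0,\gamma)$ with $\varphi(\beta)=e^{-a/2}$ and put $c:=\beta^{-1}\log(2+2e^{a/2})$.
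Then, for every $r\geq 0$, both $\E[e^{aN_r}]$ and $\E[e^{aN^1_r}]$ are at most $1+e^{\gamma(r+c)}$.
\end{Prop}

\begin{proof}
Let $h:=\min\{h_1,h_2\}$, where
\[
h_1(x):=1+e^{-\gamma x}, \qquad h_2(x):=2+e^{-\gamma x}-e^{-\beta x}.
\]
Then $h=h_1\geq 1$ on $[0,\infty)$ and $h=h_2\geq 2$ on $(-\infty,0]$.
Fix $m\in\N$ and write $q:=e^{a/(2m)}$ and $Qu(x):=\E[u(x+X_{1/m})]$.
The operator $Q$ multiplies $e^{-\gamma x}$ by $q^{-2}$ and $e^{-\beta x}$ by $q^{-1}$.
Since $1<q\leq e^{a/2}$, we obtain
\begin{align*}
h_1(x)-Qh_1(x) &= (1-q^{-2})e^{-\gamma x}\geq 0 && \text{for all } x,\\
h_2(x)-Qh_2(x) &= (1-q^{-2})e^{-\gamma x}-(1-q^{-1})e^{-\beta x}\geq 0 && \text{for } x\leq 0,\\
h_2(x)-q^2Qh_2(x) &= (q-1)\big(e^{-\beta x}-2-2q\big)\geq 0 && \text{for } x\leq -c.
\end{align*}
As $Qh\leq\min\{Qh_1,Qh_2\}$, these three lines give
\begin{equation}\label{eq:drift}
\exp\Big(\frac{a}{m}\1_{\{x\leq -c\}}\Big)\,Qh(x)\leq h(x), \qquad x\in\R.
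\end{equation}
Consequently,
\[
\exp\Big(\frac{a}{m}\sum_{k=0}^{n-1}\1_{\{X_{k/m}\leq r\}}\Big)\,h(X_{n/m}-r-c), \qquad n\in\N_0,
\]
is a supermartingale. Put $N_r^{(m)}:=m^{-1}\sum_{k\geq 0}\1_{\{X_{k/m}\leq r\}}$. By $h\geq 1$ and monotone convergence,
\[
\E\big[e^{aN_r^{(m)}}\big]\leq h(-r-c)\leq 1+e^{\gamma(r+c)}.
\]
For $m=1$, this is the assertion about $N^1_r$.

Now let $r'>r$. By right-continuity, $X_t\leq r$ implies $X_{\lceil mt\rceil/m}\leq r'$ for all large $m$.
Fatou's lemma gives first $N_r\leq\liminf_{m\to\infty}N_{r'}^{(m)}$ and then $\E[e^{aN_r}]\leq 1+e^{\gamma(r'+c)}$. Let $r'\downarrow r$.
\end{proof}

\begin{Prop}\label{Prop:nec}
Let $a>0$. If $\E[e^{aT_r}]<\infty$ for some $r>0$, then $a\leq R$.
\end{Prop}

\begin{proof}
Put $g(r):=\log\E[e^{aT_r}]$ for $r>0$. This function is nonnegative and nondecreasing.
Since $X_{T_r}\geq r$ on $\{T_r<\infty\}$, the strong Markov property gives $g(r+s)\leq g(r)+g(s)$.
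Thus $g(r)\leq\lceil r/s\rceil g(s)$ for all $r,s>0$. It follows that $g$ is finite everywhere and that
\begin{equation}\label{eq:kappa}
\lim_{r\to\infty}\frac{g(r)}{r}=\inf_{s>0}\frac{g(s)}{s}=:\kappa\in[0,\infty).
\end{equation}

Fix $b>0$. For $r\geq b$, the Markov property at time $1$ yields
\[
e^{g(r)}\geq e^{a}\,\E\big[e^{g(r-X_1)}\1_{\{S_1<b\}}\big].
\]
Divide by $e^{a+g(r)}$, average over $r\in[b,m]$ and apply Jensen's inequality to this average:
\[
e^{-a}\geq\E\bigg[\exp\bigg(\frac{1}{m-b}\int_b^m\big(g(r-X_1)-g(r)\big)\,\dd r\bigg)\1_{\{S_1<b\}}\bigg].
\]
For each fixed $x<b$, by \eqref{eq:kappa} and with oriented integrals,
\[
\int_b^m\big(g(r-x)-g(r)\big)\,\dd r=\int_m^{m-x}g(r)\,\dd r-\int_b^{b-x}g(r)\,\dd r=-\kappa xm+o(m)
\]
as $m\to\infty$. Hence $e^{-a}\geq\E[e^{-\kappa X_1}\1_{\{S_1<b\}}]$ by Fatou's lemma.
Letting $b\to\infty$, we arrive at $\varphi(\kappa)\leq e^{-a}$, and so $a\leq R$.
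\end{proof}

The next lemma deals with the integrals and series in both theorems.

\begin{Lemma}\label{Lem:compare}
There is a $b>0$ such that, for $r\in\R$ and $0\leq s\leq t\leq s+1$,
\begin{equation}\label{eq:ottaviani}
\Prob\Big\{\inf_{s\leq u\leq t}X_u\leq r\Big\}\leq 2\,\Prob\{X_t\leq r+b\}.
\end{equation}
Moreover, if one of the functions $V_a$, $V^1_a$ is finite at one point, then both are finite on $\R$.
The same is true of $U_a$, $U^1_a$.
\end{Lemma}

\begin{proof}
Choose $b$ with $\Prob\{S_1\leq b-1\}\geq 1/2$ and let $\tau:=\inf\{u\geq s: X_u<r+1\}$.
On the event on the left of \eqref{eq:ottaviani}, we have $\tau\leq t$ and $X_\tau\leq r+1$.
The strong Markov property at $\tau$ now gives \eqref{eq:ottaviani}. In particular,
\[
\tfrac12\,\Prob\{X_n\leq r-b\}\leq\Prob\{X_t\leq r\}\leq 2\,\Prob\{X_{n+1}\leq r+b\}, \qquad n\leq t\leq n+1.
\]
Therefore $\frac14V^1_a(r-b)\leq V_a(r)\leq 4V^1_a(r+b)$, and likewise for $U_a$, $U^1_a$.
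Finally, given $r,r'\in\R$, there is a $k\in\N$ with $p:=\Prob\{X_k\leq r-r'\}>0$.
Since $\Prob\{X_{n+k}\leq r\}\geq p\,\Prob\{X_n\leq r'\}$, convergence of either series at $r$ implies its convergence at $r'$.
\end{proof}

Condition \eqref{eq:L} involves the local time. We need only the following basic properties,
for which see \cite[Chapter IV and Section VI.1]{Bertoin} or \cite[Sections 6.1 and 6.2]{Kyprianou}.
Write $\dd L$ for the random measure with $\dd L([0,t])=L_t$.
\begin{itemize}
\item[(L1)] Almost surely, $0<L_t<\infty$ for all $t>0$, and $L$ is constant on every time interval on which $X<S$.
Further, $(X_t,L_t)$ is independent of the increments of $X$ after time $t$.
\item[(L2)] Let $\sigma$ be an a.s.\ finite stopping time of $X$ with $X_\sigma=S_\sigma$.
Then $(X_{\sigma+t}-X_\sigma)_{t\geq 0}$, together with the restriction of $\dd L$ to $[\sigma,\infty)$ shifted to the origin,
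is a copy of $(X,\dd L)$. It is independent of $\sigma$, of $X$ on $[0,\sigma]$ and of $\dd L$ on $[0,\sigma)$.
\item[(L3)] $L^{-1}$ is a subordinator, possibly killed (that is, sent to $\infty$).
\end{itemize}
This includes the case where the set $\{t\geq 0: X_t=S_t\}$ is discrete.
There, as usual, $\dd L$ gives i.i.d.\ exponential masses, independent of $X$, to the points of this set.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Steps 1--3 show that \eqref{eq:R} implies all other conditions for every admissible $r$.
Steps 4 and 5 show that each of them, for a single $r$, implies \eqref{eq:R}.
We use that a random variable $Z\geq 0$ has $\E[e^{aZ}]<\infty$ if and only if $\sum_n e^{an}\Prob\{Z>n\}<\infty$.

\smallskip\noindent
\emph{Step 1: \eqref{eq:R} implies \eqref{eq:T}, \eqref{eq:N}, \eqref{eq:T1} and \eqref{eq:N1}.}
This is Proposition \ref{Prop:suff} combined with \eqref{eq:order}.

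\smallskip\noindent
\emph{Step 2: \eqref{eq:R} implies \eqref{eq:V} and \eqref{eq:V1}.}
On $\{X_n\leq 0\}$, the maximum of $X_0,\ldots,X_n$ is attained at some $k<n$.
Shift the $n$ increments cyclically so that the $(k+1)$st comes first.
The new partial sums are $X_j-X_k$ for $k<j\leq n$ and $X_n-X_k+X_j$ for $1\leq j\leq k$, and none of them is positive.
All $n$ cyclic shifts have the same law, so
\[
\Prob\{X_n\leq 0\}\leq n\,\Prob\{T^1_0>n\}.
\]
Hence $V^1_a(0)<\infty$ by Step 1, and Lemma \ref{Lem:compare} applies.

\smallskip\noindent
\emph{Step 3: \eqref{eq:R} implies \eqref{eq:L}.}
By Step 1, $\E[e^{aT_1}]<\infty$. Let $\sigma_0:=0$ and
\[
\sigma_n:=\inf\{t\geq\sigma_{n-1}: X_t>X_{\sigma_{n-1}}+1\}, \qquad \ell_n:=\dd L([\sigma_{n-1},\sigma_n)), \qquad n\in\N.
\]
Since $X_{\sigma_n}=S_{\sigma_n}$, the pairs $(\sigma_n-\sigma_{n-1},\ell_n)$ are i.i.d.\ by (L2).
As $\sigma_1=T_1>0$, (L1) gives $\ell_1>0$ a.s.
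By dominated convergence, $\eta:=\E[e^{aT_1-\lambda\ell_1}]<1$ for some $\lambda>0$.
The first index $K$ with $\ell_1+\dots+\ell_K>1$ is a.s.\ finite, and $L_1^{-1}\leq\sigma_K$. Therefore
\[
\E[e^{aL_1^{-1}}]\leq\sum_{n\geq 0}\E\big[e^{a\sigma_{n+1}}\1_{\{\ell_1+\dots+\ell_n\leq 1\}}\big]
\leq\E[e^{aT_1}]\,e^{\lambda}\sum_{n\geq 0}\eta^n<\infty.
\]

\smallskip\noindent
\emph{Step 4: each of \eqref{eq:T}, \eqref{eq:N}, \eqref{eq:L}, \eqref{eq:T1} and \eqref{eq:N1} implies \eqref{eq:R}.}
By Proposition \ref{Prop:nec}, it suffices to deduce \eqref{eq:T} for one level from each of the other four conditions.
Choose $\varepsilon>0$ and $n\in\N$ such that $A:=\{X_1<-\varepsilon,\ L_1\leq n\}$ has positive probability. The time
\[
T':=\inf\{t\geq 0: X_{1+t}-X_1>\varepsilon\}
\]
is a copy of $T_\varepsilon$ independent of $A$.
On $A$, the process is negative throughout $[1,1+T')$, so $L$ does not grow there.
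Thus, on $A$, each of $N_r$, $T^1_r$, $N^1_r$ (for any $r\geq 0$) and $L_n^{-1}$ is at least $T'$.
If $Z$ is any of these four variables, then
\[
\Prob(A)\,\E[e^{aT_\varepsilon}]\leq\E[e^{aZ}].
\]
It remains to note that $\E[e^{aL_n^{-1}}]=(\E[e^{aL_1^{-1}}])^n$ by (L3).

\smallskip\noindent
\emph{Step 5: each of \eqref{eq:V} and \eqref{eq:V1} implies \eqref{eq:R}.}
By Lemma \ref{Lem:compare}, $V^1_a(1)<\infty$. For $0<a'<a$, it follows that
\[
\sum_{n\geq 0}e^{a'n}\,\Prob\{T_1>n\}\leq\sum_{n\geq 0}e^{a'n}\,\Prob\{X_n\leq 1\}<\infty.
\]
Proposition \ref{Prop:nec} gives $a'\leq R$. Let $a'\uparrow a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:rho}]
By Lemma \ref{Lem:compare}, conditions \eqref{eq:U} and \eqref{eq:U1} are equivalent and do not depend on $r$.
For $r\geq 0$, we have $\Prob\{X_n\leq r\}\leq\Prob\{\varrho^1_r\geq n\}$.
Together with \eqref{eq:order}, this gives \eqref{eq:rho} $\Rightarrow$ \eqref{eq:rho1} $\Rightarrow$ \eqref{eq:U1}.
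Conversely, \eqref{eq:U1} implies \eqref{eq:rho} for every $r\geq 0$ because, by \eqref{eq:ottaviani},
\[
\E[e^{a\varrho_r}]\leq\sum_{n\geq 0}e^{a(n+1)}\,\Prob\Big\{\inf_{n\leq t\leq n+1}X_t\leq r\Big\}\leq 2\,U^1_a(r+b).
\]

It remains to compare \eqref{eq:U1} with \eqref{eq:R+}.
Since $V^1_a\leq U^1_a$, Theorem \ref{Thm:main} shows that both conditions entail $a\leq R$, which we now assume.
Under a new measure $\Prob^\gamma$, let $(X_n)_{n\in\N_0}$ be a random walk with step law $e^{a-\gamma x}\,\Prob\{X_1\in\dd x\}$.
By monotone convergence, its mean is
\[
\mu:=e^a\,\E[X_1e^{-\gamma X_1}]=e^a\lim_{\varepsilon\downarrow 0}\frac{\varphi(\gamma-\varepsilon)-\varphi(\gamma)}{\varepsilon}\in[0,\infty).
\]
If $a<R$, then $\varphi(\theta)<\varphi(\gamma)$ for some $\theta>\gamma$, and convexity gives $\mu>0$.
Hence \eqref{eq:R+} says exactly that $\mu>0$.

With $G:=\sum_{n\geq 0}\Prob^\gamma\{X_n\in\cdot\,\}$, we have $U^1_a(1)=\int_{(-\infty,1]}e^{\gamma x}\,G(\dd x)$.
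Lemma \ref{Lem:green}(a) in the appendix yields
\[
e^{-\gamma}\,G([-1,1])\leq U^1_a(1)\leq G([-1,1])\sum_{k\geq 0}e^{\gamma(1-k)}.
\]
By part (b) of that lemma, $U^1_a(1)$ is finite if and only if $\mu>0$.
\end{proof}

\section{Particular cases and examples}\label{sec:Exa}

\begin{Rem}[Order of growth]
Let $0<a\leq R$. The number $\kappa$ in \eqref{eq:kappa} satisfies $\varphi(\kappa)\leq e^{-a}$, so $\kappa\geq\gamma$.
Propositions \ref{Prop:suff} and \ref{Prop:nec} thus give the explicit bounds
\begin{equation}\label{eq:bounds}
e^{\gamma r}\leq\E[e^{aT_r}]\leq\E[e^{aN_r}]\leq 1+(2+2e^{a/2})^{\gamma/\beta}\,e^{\gamma r}, \qquad r>0.
\end{equation}
Compound Poisson processes and lattice processes are included.
\end{Rem}

\begin{Exa}[Random walks]
The arguments concerning the skeleton do not need infinite divisibility.
For an arbitrary random walk with $\Prob\{X_1<0\}>0$, take $m=1$ in Proposition \ref{Prop:suff},
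and use discrete passage times and $S_1=\max\{X_1,0\}$ in Proposition \ref{Prop:nec} and in Steps 4 and 5.
This proves the equivalence of \eqref{eq:T1}--\eqref{eq:R}, which is \cite[Theorem 1.2]{IM2}.
\end{Exa}

\begin{Exa}[Brownian motion with drift]
Let $X_t=vt+B_t$ with $v>0$ and $B$ a standard Brownian motion. Then $\varphi(\theta)=e^{-v\theta+\theta^2/2}$ and $R=v^2/2$.
At $a=R$, the two exponents in $h$ are $\gamma=v$ and $\beta=(1-2^{-1/2})v$.
Here $\E[e^{RT_r}]=e^{vr}$, see \cite[Example 3.3]{AIM}, so the lower bound in \eqref{eq:bounds} is attained.
On the other hand, $\E[X_1e^{-vX_1}]=0$, and hence $\E[e^{R\varrho_r}]=\infty$.
\end{Exa}

\appendix
\section{Auxiliary results}

The following classical lemma is used only for Theorem \ref{Thm:rho}.
The recurrence statement is due to Chung and Fuchs. We include the proof by the weak law of large numbers,
which goes back to Chung and Ornstein; see \cite[Section VI.10]{Feller}.

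\begin{Lemma}\label{Lem:green}
Let $(Z_n)_{n\in\N_0}$ be a random walk with $Z_0=0$ and integrable steps of mean $\mu\geq 0$,
and let $G:=\sum_{n\geq 0}\Prob\{Z_n\in\cdot\,\}$. Then
\begin{itemize}
\item[(a)] $G([x,x+1])\leq G([-1,1])$ for all $x\in\R$;
\item[(b)] $G([-1,1])<\infty$ if and only if $\mu>0$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (a), apply the strong Markov property at the first visit to $[x,x+1]$.

Suppose that $\mu=0$ and let $\varepsilon>0$. By (a) and the weak law of large numbers,
\[
2m\,G([-1,1])\geq G([-m,m])\geq\sum_{1\leq n\leq m/\varepsilon}\Prob\{|Z_n|\leq\varepsilon n\}\sim\frac{m}{\varepsilon}
\]
as $m\to\infty$ through the integers. Since $\varepsilon$ is arbitrary, $G([-1,1])=\infty$.

If $\mu>0$, the strong law provides an $m\in\N$ for which $p:=\Prob\{Z_n>2\text{ for all } n\geq m\}$ is positive.
At most $m$ of the events
\[
B_k:=\{|Z_k|\leq 1,\ Z_{k+n}-Z_k>2\text{ for all } n\geq m\}, \qquad k\in\N_0,
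\]
can occur together. Hence $p\,G([-1,1])=\sum_{k\geq 0}\Prob(B_k)\leq m$.
\end{proof}

\end{document}
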